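\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\dom}{\operatorname{dom}}

\title[Operator norm stability of Deaconu--Renault C*-algebras]{Operator norm stability of Deaconu--Renault C*-algebras and of lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We prove that approximate finite-dimensional representations of the C*-algebra of a local homeomorphism of a zero-dimensional space decompose, after a small perturbation, into weighted pseudo-orbits. This leads to a necessary and sufficient condition for such a C*-algebra to be operator norm stable. It follows that lamplighter groups are operator norm stable, as are continuum many two-generated residually finite amenable groups.
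\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a partially defined local homeomorphism of a compact, metrizable, totally disconnected space $X$. The associated Deaconu--Renault algebras $C^*(X,\sigma)$ include, up to adjoining a unit, the C*-algebras of all graphs and of all topological graphs with totally disconnected vertex space. They also include all crossed products of Cantor systems by $\mathbb Z$, and hence the group C*-algebras of lamplighter groups. In this work we determine which algebras of this class are {\it operator norm stable}, or {\it matricially semiprojective}. This means that matrices which almost satisfy the defining relations are close, in operator norm and uniformly in their size, to matrices which satisfy them exactly.

Bellier and Shulman \cite{BS} solved this problem for graphs with finitely many vertices, after Eilers and Katsura \cite{EK} had done so for semiprojectivity. The stable algebras in \cite{BS} are controlled by a finite subgraph, whose algebra is semiprojective thanks to a decomposition as an amalgamated free product. Already for the two-sided full shift there is no such finite piece. The algebra is defined by infinitely many commutation relations, and an approximate representation may violate all but finitely many of them by a large amount.

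Our main tool is a decomposition of the approximate representations themselves. A {\it weighted pseudo-orbit} is an approximate representation with an orthonormal basis labelled by points of $X$, in which $C(X)$ acts diagonally and $\sigma$ is implemented by sending basis vectors to multiples of basis vectors. Definitions \ref{nrep} and \ref{monomial} make this precise.

\bigskip

{\bf Theorem} (Theorem \ref{decomposition}) {\it For every $(X,\sigma)$, each sufficiently good finite-dimensional approximate representation of $C^*(X,\sigma)$ is close, in operator norm, to a direct sum of weighted pseudo-orbits.}

\bigskip

Using this, we show that the only obstruction to stability is a count of dimensions. A {\it counting measure} is a finite sum of Dirac measures. It is {\it invariant} if $\mu(\sigma(W))=\mu(W)$ for every clopen set $W$ on which $\sigma$ is defined and injective.

\bigskip

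{\bf Theorem} (Theorem \ref{main}) {\it $C^*(X,\sigma)$ is matricially semiprojective if and only if the following holds. For every finite clopen partition $\mathcal P$ of $X$, one can select finitely many of the equations $\mu(\sigma(W))=\mu(W)$ so that each counting measure satisfying them agrees on $\mathcal P$ with an invariant counting measure.}

\bigskip

Nothing is assumed about periodic points, expansiveness or shadowing. The condition holds for all shifts of finite type.

A countable group is called operator norm stable if its full C*-algebra is. This property was studied systematically by Eilers, Shulman and S{\o}rensen \cite{ESS}, and Dadarlat \cite{Dadarlat} found cohomological obstructions to it. The finitely generated amenable groups shown to be stable in \cite{ESS} are all virtually abelian. The positive results of \cite{Willett, FFW, LS} allow the dimension to be enlarged, which is not needed below.

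\bigskip

{\bf Theorem} (Theorems \ref{lamplighter} and \ref{continuum}) {\it

1) Let $A$ be a finitely generated amenable group. Then $A\wr\mathbb Z$ is operator norm stable if and only if $A$ is finite and abelian.

2) There are continuum many pairwise non-isomorphic two-generated groups which are residually finite, amenable and operator norm stable.}

\bigskip

We know of no earlier example of a finitely generated, residually finite, operator norm stable group that is not finitely presented. Lamplighter groups were shown to be stable in permutations by Levit and Lubotzky \cite{LL1}, and in the Hilbert--Schmidt norm by Levit and Vigdorovich \cite{LV}; see \cite{DV} for polynomial bounds. Uncountable families for those two metrics were found in \cite{LL2} and \cite{DLV}. For amenable groups, operator norm stability implies Hilbert--Schmidt stability \cite{ESS}, and the converse fails for $\mathbb Z^2$.

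Several classical ideas enter the proofs. Lemma \ref{berg} is a form of Berg's technique \cite{Berg}, which was first combined with pseudo-orbits by Pimsner \cite{Pimsner}. Lemma \ref{aperiodic} is modelled on the Rokhlin tower argument of Herman and Ocneanu \cite{HO} and on Krieger's markers \cite{Krieger}. The groups in Theorem \ref{continuum} are diagonal products in the manner of B.~H.~Neumann \cite{Neumann}. Most of the work here concerns periodic points, near which Rokhlin towers do not exist, and the branching of $\sigma$.

\section{Preliminaries}

\subsection{Deaconu--Renault algebras}

Throughout, $X$ is compact, metrizable and totally disconnected, and $\sigma:\dom(\sigma)\to X$ is a local homeomorphism defined on an open subset of $X$. We fix a partition of $\dom(\sigma)$ into clopen subsets $U_1,U_2,\ldots$ of $X$, possibly empty, on each of which $\sigma$ is injective.

The algebra $C^*(X,\sigma)$ is the universal unital C*-algebra generated by a unital copy of $C(X)$ and elements $t_1,t_2,\ldots$ such that
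$$t_i^*t_i=1_{U_i},\qquad t_i1_Wt_i^*=1_{\sigma(W)}\quad\text{for all clopen } W\subset U_i.$$
It is the C*-algebra of the Deaconu--Renault groupoid \cite{Deaconu, Renault}, and of the topological graph with vertex space $X$ and edge space $\dom(\sigma)$ \cite{Katsura}. We will use only the presentation above. If $\sigma$ is a homeomorphism of $X$, we take $U_1=X$ and obtain $C(X)\rtimes_\sigma\mathbb Z$.

The algebra of a second countable topological graph with totally disconnected vertex space arises from the shift on its boundary path space \cite{KL}. If that space is not compact, one passes to its one-point compactification. This adjoins a unit and does not affect matricial semiprojectivity.

\medskip

An {\it orbit} is a class of the equivalence relation generated by $x\sim\sigma(x)$. Every finite orbit $\Omega$, together with any weights $\lambda_x\in\mathbb T$, gives a representation on $\ell^2(\Omega)$:
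\begin{equation}\label{orbitrep}
\pi(f)e_x=f(x)e_x,\qquad \pi(t_i)e_x=\begin{cases}\lambda_xe_{\sigma(x)},&x\in U_i,\\0,&x\notin U_i.\end{cases}
\end{equation}

We fix finite Boolean algebras $\B_1\subset\B_2\subset\ldots$ whose union is the algebra of all clopen sets, such that for $i\le n$ and $W\in\B_n$
$$U_i\in\B_n,\qquad \sigma(W\cap U_i)\in\B_{n+1},\qquad U_i\cap\sigma^{-1}(W)\in\B_{n+1}.$$
The atoms of $\B_n$ are called {\it $n$-cells}. The {\it $n$-itinerary} of $x$ is the sequence of $n$-cells containing $x,\sigma(x),\sigma^2(x),\ldots$. We will use the theorem of Fine and Wilf \cite{FW}: two sequences with periods $p$ and $p'$ that agree in $p+p'$ consecutive places are equal.

\subsection{Approximate representations}

For a unital $\ast$-homomorphism $\rho:C(X)\to B(H)$ and a clopen set $W$, we write $\rho(W)=\rho(1_W)$ and $H(W)=\rho(W)H$.

\begin{definition}\label{nrep} An {\bf $n$-representation} $(\rho,T)$ on a finite-dimensional Hilbert space $H$ consists of a unital $\ast$-homomorphism $\rho:C(X)\to B(H)$ and operators $T_1,\ldots,T_n$ such that
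$$T_i^*T_i=\rho(U_i),\qquad T_i\rho(W)T_i^*=\rho(\sigma(W))\quad\text{for } W\in\B_n,\ W\subset U_i.$$
\end{definition}

\begin{definition}\label{monomial} An $n$-representation is {\bf monomial} if there are an orthonormal basis $(e_\omega)_{\omega\in\Omega}$, points $x_\omega\in X$, and a map $\kappa$ from $\{\omega\;|\;x_\omega\in U_1\cup\ldots\cup U_n\}$ to $\Omega$, such that
$$\rho(f)e_\omega=f(x_\omega)e_\omega,\qquad T_ie_\omega\in\mathbb T\,e_{\kappa(\omega)}\quad\text{whenever }x_\omega\in U_i.$$
It is a {\bf weighted pseudo-orbit} if the graph with edges $\omega\to\kappa(\omega)$ is connected as an undirected graph.
\end{definition}

A monomial $n$-representation is a direct sum of weighted pseudo-orbits. In a weighted pseudo-orbit, $\kappa$ has at most one cycle.

In a monomial $n$-representation, if $x_\omega\in W\subset U_i$ with $i\le n$ and $W\in\B_n$, then $x_{\kappa(\omega)}\in\sigma(W)$. By induction on $j$ we obtain that
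\begin{equation}\label{tracking}
\sigma^j(x_\omega)\text{ and }x_{\kappa^j(\omega)}\text{ lie in the same $(n-j)$-cell,}
\end{equation}
provided that $x_{\kappa^k(\omega)}\in U_1\cup\ldots\cup U_{n-j}$ for $0\le k<j$.

\medskip

A counting measure $\mu$ is {\it $n$-invariant} if $\mu(\sigma(W))=\mu(W)$ whenever $W\in\B_n$, $W\subset U_i$ and $i\le n$. It is invariant if and only if it is $n$-invariant for all $n$. Equivalently, it is a sum of counting measures of finite orbits, with repetitions allowed.

Each $\rho$ has a {\it rank measure}, the counting measure given by $\mu(W)=\dim H(W)$.

\begin{lemma}\label{permutation} The rank measure of an $n$-representation is $n$-invariant. Conversely, suppose that the rank measure of $\rho$ is $n$-invariant and that $(e_\omega)$ is an orthonormal basis diagonalizing $\rho$. Then there is an $n$-representation $(\rho,T')$ which is monomial in this basis.
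\end{lemma}
\begin{proof} The first statement is clear. For the second, take $i\le n$ and an $n$-cell $W\subset U_i$, and let $T_i'$ map the basis vectors in $H(W)$ bijectively onto those in $H(\sigma(W))$. For fixed $i$ the sets $\sigma(W)$ are disjoint, so this defines the required partial isometries.
\end{proof}

\subsection{Matricial semiprojectivity}

A separable C*-algebra is {\it matricially semiprojective} if each $\ast$-homomorphism from it to an algebra $\prod M_{k_j}/\bigoplus M_{k_j}$ lifts to a $\ast$-homomorphism to $\prod M_{k_j}$.

\begin{lemma}\label{reformulation} $C^*(X,\sigma)$ is matricially semiprojective if and only if for all $n$ and $\varepsilon>0$ there is $N$ with the following property. For each $N$-representation $(\rho,T)$ there is a unital representation $\pi$ of $C^*(X,\sigma)$ on the same space such that
$$\|\pi(1_W)-\rho(W)\|\le\varepsilon\ \ (W\in\B_n),\qquad \|\pi(t_i)-T_i\|\le\varepsilon\ \ (i\le n).$$
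\end{lemma}
\begin{proof} A sequence of $N_j$-representations with $N_j\to\infty$ defines a unital $\ast$-homomorphism to $\prod M_{k_j}/\bigoplus M_{k_j}$. Applying this to a sequence of counterexamples proves necessity.

Conversely, let $\varphi$ be a $\ast$-homomorphism to such a quotient. After lifting $\varphi(1)$ to a projection and passing to corners, we may assume that $\varphi$ is unital. Lifting the projections of the $n$-cells successively for $n=1,2,\ldots$, we obtain a unital lift $(\rho_j)$ of $\varphi|_{C(X)}$.

Fix $N$. For $i\le N$ and an $N$-cell $W\subset U_i$, polar decomposition gives a lift of $\varphi(t_i1_W)$ whose $j$-th entry, for large $j$, is a partial isometry from $\rho_j(W)$ to $\rho_j(\sigma(W))$. Summing over $W$ gives $N$-representations. By a diagonal argument, $\varphi$ is defined by $N_j$-representations with $N_j\to\infty$. The condition then provides a lift of $\varphi$.
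\end{proof}

\section{Decomposition theorem}

In this section we fix integers $n\ge1$ and $K\ge2$. We put $L=K^2$ and $U=U_1\cup\ldots\cup U_n$, and we regard $\sigma$ as defined only on $U$.

Given $\rho$, let $D_m$ be the commutant of $\{\rho(W)\;|\;W\in\B_m\}$. We write
$$T\approx_\varepsilon T'$$
if there is a unitary $v\in D_n$ with $\|vT_iv^*-T_i'\|\le\varepsilon$ for all $i\le n$. We say that two operators {\it agree on} $W$ if they agree on $H(W)$.

Each argument below involves finitely many clopen sets and finitely many steps, all chosen independently of the representation. We first choose $m$ so that $\B_m$ contains all these sets, and then take $N$ much larger than $m$. In an $N$-representation we then have
\begin{equation}\label{covariance}
T_i\rho(W)=\rho(\sigma(W\cap U_i))T_i,\qquad \rho(W)T_i=T_i\rho(\sigma^{-1}(W))
\end{equation}
for $i\le n$ and $W\in\B_{N-1}$.

\subsection{Away from periodic points}

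Let $\mathrm{Per}$ be the compact set of all $x$ such that $\sigma^p(x)=x$ for some $1\le p\le K$.

\begin{lemma}\label{aperiodic} Let $Z$ be a clopen set containing $\mathrm{Per}$. There is $N$ with the following property. If $(\rho,T)$ and $(\rho,T')$ are $N$-representations, and $T_i$ and $T_i'$ agree on $Z$ for all $i\le n$, then $T\approx_{\pi/K}T'$.
\end{lemma}
\begin{proof} Let $Y=\{x\;|\;\sigma^j(x)\in Z\cap U \text{ for }0\le j\le K\}$. This is a clopen set containing $\mathrm{Per}$. By partitioning $U\setminus Y$ into small clopen sets, we obtain a continuous function $c:X\to\{0,\ldots,s\}$ with two properties: it vanishes exactly on $Y\cup(X\setminus U)$, and $c(\sigma^j(x))\ne c(x)$ whenever $c(x)>0$, $1\le j\le K$ and $\sigma^j(x)$ is defined. Consider the clopen sets
\begin{align*}
C&=\{x\;|\;c(x)\le c(\sigma^j(x))\text{ for all }1\le j\le K\text{ for which this is defined}\},\\
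B&=(C\cap U)\setminus\{x\in Y\;|\;\sigma^j(x)\in C\text{ for some }1\le j\le K\},\\
\Gamma_k&=\{x\;|\;\sigma^j(x)\in U\setminus B\text{ for }0\le j<k\},\qquad 0\le k\le K.
\end{align*}
Note that $C$ contains $Y$ and $X\setminus U$. Put $R=(s+2)K$.

\medskip

{\bf Claim}: Within $R$ steps, every point enters $C$, and also enters $\Gamma_K\cup(X\setminus U)$.

\medskip

{\it Proof of Claim}: If $x\notin C$, the value of $c$ drops within $K$ steps. This can happen at most $s$ times, which proves the first assertion.

Suppose that the second assertion fails for $x$. Then the forward orbit of $x$ makes at least $s+2$ visits to $B$, with gaps of length at most $K$. Let $x'$ and $x''$ be consecutive visits among these. Since $x''\in C$ and $x'\in B$, we have $x'\notin Y$. Thus $c(x')>0$, and $x'\in C$ gives $c(x'')>c(x')$. So $c$ takes $s+2$ different values, a contradiction. The claim is proved.

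\medskip

For $d\in B(H)$ define
$$\Phi(d)=\sum_{i\le n}T_i'^*dT_i+\rho(X\setminus U).$$
By (\ref{covariance}), for $n\le m<N$ the map $\Phi$ sends unitaries $d\in D_{m+1}$ to unitaries in $D_m$, and
\begin{equation}\label{Phi} dT_i=T_i'\Phi(d).\end{equation}
Moreover $\Phi$ is {\it local}: if $d$ and $d'$ agree on $W$, then $\Phi(d)$ and $\Phi(d')$ agree on $\sigma^{-1}(W)$. We will apply $\Phi$ a bounded number of times, starting from $1$. So for large $N$ all unitaries below commute with the projections of all clopen sets that we use.

\medskip

{\it Step 1: we may assume that $T$ and $T'$ agree outside $B$.} Let
$$\Psi(d)=\rho(C)+\rho(X\setminus C)\Phi(d).$$
By locality and the Claim, $\Psi^{R+1}(d)$ does not depend on $d$. Hence the unitary $v=\Psi^{R+1}(1)$ is fixed by $\Psi$. That is, $v=1$ on $C$ and $v=\Phi(v)$ outside $C$.

Let $W_j$ be the set of $x$ such that $x,\ldots,\sigma^{j-1}(x)\in Z\cap U$ and $\sigma^j(x)\in C$. Since $\Phi(1)=1$ on $Z$, induction gives $\Phi(v)=v=1$ on $W_j$ for $1\le j\le K$. Also $\Phi(v)=v=1$ on $X\setminus U$. Thus $\Phi(v)=v$ outside $B$. By (\ref{Phi}), $vT_iv^*=T_i'\Phi(v)v^*$ agrees with $T_i'$ outside $B$. We replace $T$ by $vTv^*$, which lowers $N$ by a bounded amount, and redefine $\Phi$ accordingly.

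\medskip

{\it Step 2.} Define a function $f$ on $\mathbb T$ by
$$f(e^{i\theta})=\exp\big(i\operatorname{sign}(\theta)\max(|\theta|-\pi/K,\,0)\big),\qquad -\pi<\theta\le\pi,$$
and put $\Theta(d)=f(\Phi(d))$. The map $\Theta$ is local, and $\Theta(d)=1$ on $X\setminus U$.

For $k\ge1$, the operators $T_i$ and $T_i'$ agree on $\Gamma_k$. Therefore the restriction of $\Phi(d)$ to $H(\Gamma_k\cap U_i)$ is unitarily equivalent to the restriction of $d$ to $H(\sigma(\Gamma_k\cap U_i))\subset H(\Gamma_{k-1})$. By induction, the spectrum of $\Theta^k(d)$ on $H(\Gamma_k)$ lies in the arc $|\theta|\le\pi(1-k/K)$. In particular $\Theta^K(d)=1$ on $\Gamma_K$.

Locality and the Claim now give $\Theta^{R+K}(\Theta(1))=\Theta^{R+K}(1)$. So $v=\Theta^{R+K}(1)$ satisfies $v=f(\Phi(v))$, and hence $\|v-\Phi(v)\|\le\pi/K$. By (\ref{Phi}), $\|vT_i-T_i'v\|\le\pi/K$.
\end{proof}

\subsection{Near periodic points}\label{near}

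Put $q=n+1+L$. Consider the words $w=w_0\ldots w_{p-1}$ of length $1\le p\le K$ whose letters are $q$-cells contained in $U$, and which are not powers of shorter words. We select one word from each class of cyclic permutations. From now on $w$ ranges over the selected words, and $p$ is the length of $w$.

Let $\tau_w$ be the restriction of $\sigma^p$ to $\{x\;|\;\sigma^j(x)\in w_j\text{ for }0\le j<p\}$. It is a homeomorphism between clopen sets. Let $a(x)$ and $b(x)$ be the number of times, possibly infinite, that $\tau_w$ and $\tau_w^{-1}$ respectively can be applied to $x$. Define the clopen sets
\begin{gather*}
E_w=\{x\;|\;a(x)\ge3L,\ \ a(x)+b(x)\ge5L-1\},\\
I_w=\{x\in E_w\;|\;b(x)=0\},\qquad O_w=\{x\in E_w\;|\;a(x)=3L\}.
\end{gather*}
One should think of $I_w$ and $O_w$ as the entrance and the exit of $E_w$. The set $E_w$ lies in the single cell $w_0$, and $\tau_w$ maps $E_w\setminus O_w$ onto $E_w\setminus I_w$. Comparing the values of $a$ and $b$ shows that
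\begin{equation}\label{layers}
\tau_w^j(I_w),\ \tau_w^{-j}(O_w)\quad(0\le j<L)\quad\text{are pairwise disjoint subsets of }E_w.
\end{equation}

\begin{lemma}\label{return} Suppose $x\in E_w$ and $\sigma^j(x)\in E_{w'}$, where $0\le j\le L$. Then $w'=w$, $p$ divides $j$, and $\sigma^j(x)=\tau_w^{j/p}(x)$.
\end{lemma}
\begin{proof} The $q$-itineraries of $x$ and $\sigma^j(x)$ agree with $ww\ldots$ and $w'w'\ldots$ respectively in their first $3L$ places. So the $j$-th shift of $ww\ldots$ agrees with $w'w'\ldots$ in $2L\ge2K$ places. By the Fine--Wilf theorem these two sequences are equal. Our choice of words gives $w=w'$ and $p\mid j$.
\end{proof}

Thus the sets $E_w$ are disjoint. Let $E$ be their union. A point $x\in E_w\setminus O_w$ first returns to $E$ at $\tau_w(x)$, while a point of $O_w$ does not return to $E$ within $L$ steps. It follows that the clopen sets
\begin{equation}\label{Z}\sigma^j(E_w\setminus O_w),\qquad 0\le j<p,\end{equation}
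are pairwise disjoint as $w$ and $j$ vary. Their union contains $\mathrm{Per}$.

We say that $x$ {\it follows} $\beta=(i_0,\ldots,i_{j-1})$ if $\sigma^k(x)\in U_{i_k}$ for $0\le k<j$, and we put $T_\beta=T_{i_{j-1}}\cdots T_{i_0}$. Let $\beta(w)$ be the sequence of length $p$ determined by $w_k\subset U_{i_k}$. For an $N$-representation with $N$ large,
$$G_w=T_{\beta(w)}\,\rho(E_w\setminus O_w)$$
is a partial isometry on $H(E_w)$ with $\ker G_w=H(O_w)$ and $\ker G_w^*=H(I_w)$. The corresponding operator for $T'$ is denoted by $G_w'$.

The next lemma says that, up to a small error, $T$ is determined by $\rho$ and the operators $G_w$.

\begin{lemma}\label{uniqueness} There is $N$ with the following property. Let $(\rho,T)$ and $(\rho,T')$ be $N$-representations. For each $w$, let $g_w$ be a unitary on $H(E_w\setminus O_w)$, and let $v_w$ be a unitary on $H(E_w)$ which equals $1$ on $I_w\cup O_w$. Let $g$ be the direct sum of the $g_w$, extended by $1$ to $H$. If
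$$\|v_wG_wv_w^*-G_w'g\|\le\eta\quad\text{for all }w,$$
then $T\approx_{\eta+2\pi/K}T'g$, where $T'g=(T_i'g)_i$.
\end{lemma}
\begin{proof} Let $h$ be the unitary which equals $G_w'^*G_w$ on $E_w\setminus O_w$ and $1$ elsewhere. Then $G_w'h=G_w$.

\medskip

{\it Step 1: $T\approx_{\pi/K}T'h$.} For $1\le j<p$, let $\beta$ consist of the first $j$ entries of $\beta(w)$, and put $u=T'_\beta hT_\beta^*$ on $\sigma^j(E_w\setminus O_w)$. Put $u=1$ elsewhere. For large $N$, the unitaries $u$ and $h$ lie in $D_{N-2K}$. Hence $(\rho,uTu^*)$ and $(\rho,T'h)$ are $(N-2K-1)$-representations.

They agree on each of the sets (\ref{Z}). For $j<p-1$ this is the definition of $u$, and for $j=p-1$ it is the identity $G_w=G_w'h$. Lemma \ref{aperiodic} therefore applies.

\medskip

{\it Step 2: $T'h\approx_{\eta+\pi/K}T'g$.} Write $\bigoplus v_w=e^{iA}$, where $A$ is the self-adjoint operator on $H(E)$ with spectrum in $(-\pi,\pi]$. Then $A$ commutes with each $\rho(E_w)$ and vanishes on each $I_w\cup O_w$.

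For $\beta$ of length $0\le j\le L$, let $F_\beta$ be the set of points that follow $\beta$ and whose first visit to $E$ occurs at time $j$. These sets are pairwise disjoint, and $F_\emptyset=E$.

\medskip

{\bf Claim}: $A$ commutes with $\rho(\sigma^j(F_\beta\cap W))$ for every $W\in\B_{n+1}$.

\medskip

{\it Proof of Claim}: It suffices to show that $\sigma^j(F_\beta\cap W)\cap E_w$ is one of $\emptyset$, $I_w$, $E_w$. Let $W_\beta$ be the set of points of $W$ that follow $\beta$. Then $\sigma^j(W_\beta)\in\B_q$, so this set either misses $E_w$ or contains it.

In the second case, let $y=\sigma^j(x)\in E_w$ with $x\in W_\beta$. By Lemma \ref{return}, $x$ visits $E$ before time $j$ if and only if $\beta$ ends with $\beta(w)$ and $y\notin I_w$. The claim is proved.

\medskip

By the Claim, we can define a unitary $v\in D_{n+1}$ by
$$v=T_\beta'^*\,e^{i(1-j/L)A}\,T_\beta'\quad\text{on }F_\beta,\qquad j=\text{length of }\beta\le L,$$
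and $v=1$ elsewhere. Note that $v=1$ on $F_\beta$ when $j=L$. Put $\hat v=\sum_{i\le n}T_i'^*vT_i'$, so that $vT_i'h=T_i'\hat vh$. It remains to estimate $\hat vh-gv$ on $H(U)$. We split $U$ into pieces, each of which reduces all the operators involved.

On $F_\beta$ with $j\ge1$ we have $g=h=1$ and $\hat v=T_\beta'^*e^{i(1-(j-1)/L)A}T_\beta'$. The difference has norm at most $\pi/L$.

On $O_w$, and on the set of points of $U$ lying in no $F_\beta$, we have $g=h=v=\hat v=1$. Indeed, the images of these points under $\sigma$ do not visit $E$ before time $L$.

On $E_w\setminus O_w$ we have $v=v_w$ and $\hat v=G_w'^*e^{i(1-(p-1)/L)A}G_w'$. So $\hat vh$ is within $\pi K/L=\pi/K$ of $G_w'^*v_wG_w'h=G_w'^*v_wG_w$. The latter is within $\eta$ of $gv_w$.

Thus $\|vT_i'h-T_i'gv\|\le\eta+\pi/K$.
\end{proof}

\subsection{Closing up the periodic part}

The next lemma separates a partial isometry such as $G_w$ into a shift from the entrance to the exit and a unitary.

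\begin{lemma}\label{berg} Let $G$ be a partial isometry on a finite-dimensional Hilbert space $\mathcal H$, and put $\mathcal I=\ker G^*$ and $\mathcal O=\ker G$. Suppose that the subspaces $G^j\mathcal I$ and $G^{*j}\mathcal O$, $0\le j<L$, are mutually orthogonal. Let $J:\mathcal I\to\mathcal O$ be a unitary. On $\mathcal H_0=\mathcal H\ominus\bigoplus_{j<L}G^j\mathcal I$ define a unitary $V$ by
$$V=G\ \text{ on }\mathcal H_0\ominus\mathcal O,\qquad VJ\xi=-G^L\xi\ \ (\xi\in\mathcal I).$$
On $\mathcal I^L$ let $S(\xi_0,\ldots,\xi_{L-1})=(0,\xi_0,\ldots,\xi_{L-2})$. Then there is a unitary $y:\mathcal I^L\oplus\mathcal H_0\to\mathcal H$ such that
\begin{equation}\label{ends} y(\xi,0,\ldots,0)=\xi,\qquad y(0,\ldots,0,\xi)=J\xi,\end{equation}
and $\|y^*Gy-S\oplus V\|\le\pi/L$.
\end{lemma}
\begin{proof} For $0\le j<L$ put $e_j(\xi)=G^j\xi$, $f_j(\xi)=G^{*(L-1-j)}J\xi$ and $\theta_j=\frac{\pi j}{2(L-1)}$. Let $y$ send the vector $\xi$ in the $j$-th copy of $\mathcal I$ to
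$$\cos\theta_j\,e_j(\xi)+\sin\theta_j\,f_j(\xi),$$
let it send $f_j(\xi)$ to $-\sin\theta_j\,e_j(\xi)+\cos\theta_j\,f_j(\xi)$, and let it be the identity on the rest of $\mathcal H_0$. Then $y$ is a unitary satisfying (\ref{ends}).

For $j<L-1$, consider the sum of the $j$-th copy of $\mathcal I$ and $f_j(\mathcal I)$. On it, the operators $Gy$ and $y(S\oplus V)$ both map onto $e_{j+1}(\mathcal I)\oplus f_{j+1}(\mathcal I)$, and they differ by a rotation through $\theta_{j+1}-\theta_j\le\pi/L$.

On the orthogonal complement of all these subspaces the two operators coincide. Indeed, both vanish on the last copy of $\mathcal I$. Both send $J\xi$ to $-G^L\xi$, and both equal $G$ on the rest of $\mathcal H_0$. Here we use that $y$ fixes the vectors of $\mathcal H_0$ which are orthogonal to $f_1(\mathcal I),\ldots,f_{L-1}(\mathcal I)$.
\end{proof}

By (\ref{layers}), Lemma \ref{berg} applies to $G_w$ whenever $N$ is large.

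\begin{theorem}\label{decomposition} For all $n$ and $\varepsilon>0$ there is $N$ such that for each $N$-representation $(\rho,T)$ there is a monomial $n$-representation $(\rho,T'')$ with $T\approx_\varepsilon T''$.
\end{theorem}
\begin{proof} Choose $K\ge2$ with $3\pi/K\le\varepsilon$, and take $N$ large enough for Lemmas \ref{uniqueness} and \ref{berg}. Let $(\rho,T)$ be an $N$-representation. Fix a basis diagonalizing $\rho$, and let $(\rho,T')$ be a monomial $N$-representation given by Lemma \ref{permutation}.

For each $w$, apply Lemma \ref{berg} to $G_w$, with $J$ mapping basis vectors to basis vectors. We obtain $V$ and $y$. The space $\mathcal I^L\oplus\mathcal H_0$ has an orthonormal basis consisting of $L$ copies of our basis of $\mathcal I=H(I_w)$ and of eigenvectors of $V$. In this basis $S\oplus V$ is monomial.

Let $y_1$ be a unitary which maps this basis onto our basis of $H(E_w)$ and satisfies (\ref{ends}). Then $y_1(S\oplus V)y_1^*$ is a monomial partial isometry with the same kernel and range as $G_w'$. So it equals $G_w'g_w$ for a monomial unitary $g_w$ on $H(E_w\setminus O_w)$. The unitary $v_w=y_1y^*$ equals $1$ on $I_w\cup O_w$, and
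$$\|v_wG_wv_w^*-G_w'g_w\|\le\pi/L.$$
By Lemma \ref{uniqueness}, $T\approx_\varepsilon T'g$. Each $E_w$ lies in one $n$-cell, so $g\in D_n$. Hence $(\rho,T'g)$ is a monomial $n$-representation.
\end{proof}

\section{Operator norm stability of Deaconu--Renault algebras}

It remains to replace a weighted pseudo-orbit by genuine orbits. These may have quite different periods, so we need to compare spectra.

A {\it weighted cycle} of length $\ell$ is a unitary which permutes $\ell$ orthonormal basis vectors cyclically, up to scalars. Its eigenvalues are the $\ell$-th roots of the product of these scalars.

\begin{lemma}\label{spectra} 1) Let $\zeta\in\mathbb T$. The weights of a direct sum of $k$ weighted cycles of the same length $\ell$ can be chosen so that its eigenvalues are the $k\ell$-th roots of $\zeta$.

2) Let $V$ and $V'$ be unitaries of size $D$ which are direct sums of $s$ and $s'$ weighted cycles respectively. Then $\|zVz^*-V'\|\le2\pi(s+s')/D$ for some unitary $z$.
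\end{lemma}
\begin{proof} 1) Let the products of the weights of the $k$ cycles be the $k$-th roots of $\zeta$.

2) An arc of length $2\pi t$ contains between $tD-s$ and $tD+s$ eigenvalues of $V$. So if the eigenvalues are $e^{2\pi it_j}$ with $0\le t_1\le\ldots\le t_D<1$, then $|t_j-j/D|\le s/D$. The same holds for $V'$ with $s'$ in place of $s$. Match the eigenvectors in this order.
\end{proof}

\begin{theorem}\label{main} $C^*(X,\sigma)$ is matricially semiprojective if and only if the following condition holds.

\smallskip
\noindent{\rm (C)} For each $n$ there is $N$ such that every $N$-invariant counting measure agrees on $\B_n$ with an invariant counting measure.
\end{theorem}
\begin{proof} Suppose $C^*(X,\sigma)$ is matricially semiprojective. Given $n$, take $N$ from Lemma \ref{reformulation} with $\varepsilon=1/2$. By Lemma \ref{permutation}, an $N$-invariant counting measure $\mu$ is the rank measure of an $N$-representation. The rank measure of a nearby representation $\pi$ is invariant. It agrees with $\mu$ on $\B_n$, because close projections have equal ranks.

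\medskip

Now assume (C). Fix $n$ and $K\ge2$, and use the notation of Section 3. Choose $m_0\ge q$ so that $\B_{m_0}$ contains all the sets $E_w,I_w,O_w$, and so that Lemmas \ref{uniqueness} and \ref{berg} apply to $(m_0-1)$-representations. Using (C), choose integers $m_0<m_1<\ldots<m_{KL}$ such that $m_{k+1}>m_k+2KL$ and
\begin{equation}\label{levels}
\begin{gathered}\text{every $(m_{k+1}-1)$-invariant counting measure}\\ \text{agrees on $\B_{m_k+2KL}$ with an invariant one.}\end{gathered}
\end{equation}

Let $(\rho,T)$ be an $m_{KL}$-representation which is a weighted pseudo-orbit. We will find a representation $\pi$ of $C^*(X,\sigma)$ such that
\begin{equation}\label{goal}\pi(1_W)=\rho(W)\ \ (W\in\B_n),\qquad T\approx_{9\pi/K}(\pi(t_i))_i.\end{equation}
This suffices. Indeed, (\ref{goal}) passes to direct sums and $K$ is arbitrary. So Theorem \ref{decomposition}, applied with $m_{KL}$ in place of $n$, gives the condition of Lemma \ref{reformulation}.

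Let $x_\omega$ and $\kappa$ be as in Definition \ref{monomial}, and let $\mu$ be the rank measure of $\rho$. Each $G_w$ is monomial, so it splits the basis of $H(E_w)$ into cycles and into strings running from $I_w$ to $O_w$. By (\ref{layers}), each string has at least $2L$ elements.

A cycle of $G_w$ lies on the unique cycle of $\kappa$, and the $q$-cells of the points $x_\omega$ along the latter then read $ww\ldots w$. Since $w$ is not a proper power, $G_w$ has at most one cycle, and this happens for at most one $w$. We call $w$ {\it exceptional} if $\mu(I_w)=0$ and $0<\mu(E_w)<L$. In that case $G_w$ is a single weighted cycle. Thus at most one word is exceptional.

\bigskip

{\bf Claim}: There is an invariant counting measure $\mu'$ which agrees with $\mu$ on $\B_{m_0}$ and has the following property. If $w$ is exceptional, then all $\tau_w$-cycles in $E_w\cap\operatorname{supp}\mu'$ have the same length.

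\medskip

{\it Proof of Claim}: If no word is exceptional, this follows from (\ref{levels}). Let $w$ be exceptional. Then the cycle of $\kappa$ has length $\ell=p\,\mu(E_w)<KL$. Write it as $(\omega_j)_{j\in\mathbb Z/\ell}$, with $\kappa(\omega_j)=\omega_{j+1}$ and $x_{\omega_0}\in E_w$. The indices $\omega$ with $x_\omega\in E_w$ are exactly the $\omega_j$ with $p\mid j$.

Let $d_k$ be the least period of the sequence of $m_k$-cells containing the points $x_{\omega_j}$. Then $p\mid d_0\mid d_1\mid\ldots\mid d_{KL}\mid\ell$. Hence $d_k=d_{k+1}$ for some $k<KL$. Call this number $d$.

The points $x_{\omega_{jd}}$ lie in one $m_{k+1}$-cell, and the points $x_{\omega_{jd-1}}$ lie in one set $U_i$. Let $P$ be the unitary which sends $e_{\omega_{jd}}$ to $e_{\omega_{(j-1)d}}$ and fixes the other basis vectors. Then $P\in D_{m_{k+1}}$. Replacing this one operator $T_i$ by $PT_i$, we obtain an auxiliary monomial $(m_{k+1}-1)$-representation in which the cycle is cut into $\ell/d$ cycles of length $d$.

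Let $\mu=\sum\mu_r$ be the decomposition given by the connected components of the auxiliary representation. Different cycles lie in different components, so $\mu_r(E_w)$ is either $0$ or $d/p$. By (\ref{levels}), there are invariant counting measures $\mu_r'$ which agree with $\mu_r$ on $\B_{m_k+2KL}$. Put $\mu'=\sum\mu_r'$.

Suppose $\mu_r(E_w)=d/p$. Since $\mu_r'(O_w)=0$, the map $\tau_w$ permutes $E_w\cap\operatorname{supp}\mu_r'$, a set with at most $d/p$ elements. Let $W$ be the set of points of $E_w$ whose $m_k$-itinerary begins with the cells of $x_{\omega_0},\ldots,x_{\omega_{2d-1}}$. Then $W\in\B_{m_k+2KL}$. By (\ref{tracking}), applied to $(\rho,T)$, the set $W$ contains every $x_{\omega_{jd}}$. Hence $\mu_r'(W)=\mu_r(W)>0$.

Take $x\in W\cap\operatorname{supp}\mu_r'$, and let $e\le d/p$ be the length of its $\tau_w$-cycle. The $m_k$-itinerary of $x$ has period $pe\le d$, and it agrees in $2d$ places with a sequence of least period $d$. By the Fine--Wilf theorem, $pe=d$. So $E_w\cap\operatorname{supp}\mu_r'$ is a single cycle of length $d/p$. The claim is proved.

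\bigskip

Write $\mu'$ as a sum of counting measures of finite orbits. Let $\pi$ be the direct sum of the corresponding representations (\ref{orbitrep}), with weights to be chosen below, and put $T_i'=\pi(t_i)$. We identify the basis of $\pi$ with that of $\rho$ by a bijection preserving $m_0$-cells, and then replace $\rho$ by $\pi|_{C(X)}$. This does not change $\rho$ on $\B_{m_0}$. Now $(\rho,T)$ and $(\rho,T')$ are both $(m_0-1)$-representations.

Fix $w$. Apply Lemma \ref{berg} to $G_w$ and to $G_w'$ with the same $J$, mapping basis vectors to basis vectors. We obtain unitaries $y,y'$, and monomial unitaries $V,V'$ of the same size
$$D=\mu(E_w)-L\,\mu(I_w).$$
The unitary $V$ is obtained from $G_w$ by deleting the first $L$ elements of each string and joining the remaining pieces into cycles. These new cycles have length at least $L$, and the cycles of $G_w$ are unchanged. The same description applies to $V'$ and $G_w'$.

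Each cycle of $G_w'$ comes from the unique $\sigma$-cycle in one of the summands of $\pi$. Different cycles, for the same or for different words, come from different summands. So the products of the weights on all these cycles can be prescribed independently. If $D=0$ there is nothing to choose. Otherwise there are two cases.

\medskip

{\it Case $0<D<L$.} There are no strings, so $w$ is exceptional and $V$ is a single weighted cycle. By the Claim, all cycles of $V'$ have the same length. By Lemma \ref{spectra}, the weights can be chosen so that $V'$ is unitarily equivalent to $V$.

\medskip

{\it Case $D\ge L$.} The unitary $V$ has at most $D/L+1$ cycles. The cycles of $G_w'$ have at most $\sqrt{2D}$ different lengths. By Lemma \ref{spectra}, we can choose the weights so that, for each length, the sum of the cycles of that length is unitarily equivalent to a single weighted cycle. Then $V'$ is equivalent to a sum of at most $D/L+\sqrt{2D}$ weighted cycles. By the same lemma, the distance between the unitary orbits of $V$ and $V'$ is at most
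$$2\pi\Big(\frac3L+\sqrt{\frac2L}\Big)\le\frac{6\pi}K.$$

\medskip

In all cases there is a unitary $z$ with $\|zVz^*-V'\|\le6\pi/K$. By (\ref{ends}), the unitary $v_w=y'(1\oplus z)y^*$ equals $1$ on $I_w\cup O_w$, and
$$\|v_wG_wv_w^*-G_w'\|\le\frac{6\pi}K+\frac{2\pi}L\le\frac{7\pi}K.$$
Lemma \ref{uniqueness} with $g=1$ gives (\ref{goal}).
\end{proof}

\begin{corollary}\label{SFT} If $(X,\sigma)$ is a two-sided shift of finite type, then $C(X)\rtimes_\sigma\mathbb Z$ is matricially semiprojective.
\end{corollary}
\begin{proof} Given $n$, choose $R$ so that $X$ is defined by forbidden words of length at most $R$, and so that the $n$-cell of a point depends only on its coordinates in $[-R,R]$.

Let $\mu=\sum_\omega\delta_{x_\omega}$ be $N$-invariant, with $N$ large. By Lemma \ref{permutation} and (\ref{tracking}), there is a permutation $\kappa$ such that $\sigma(x_\omega)$ and $x_{\kappa(\omega)}$ agree on $[-R,R]$. Define sequences $y_\omega$ by $(y_\omega)_j=(x_{\kappa^j(\omega)})_0$. Then $y_\omega$ agrees with $x_\omega$ on $[-R,R]$, and its shift is $y_{\kappa(\omega)}$. Hence $y_\omega\in X$. The measure $\sum\delta_{y_\omega}$ is invariant and agrees with $\mu$ on $\B_n$.
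\end{proof}

{\bf Example.} Condition (C) can fail for a purely arithmetic reason, even when periodic points are dense. Let $X\subset\{0,1\}^{\mathbb Z}$ be the closure of the union of the periodic orbits of the words $10^k10^{k+1}$, $k\ge1$. The points added by the closure contain at most one symbol $1$. So every invariant counting measure gives even mass to $W=\{x\;|\;x_0=1\}$. Let $y\in X$ have its only $1$ at the origin. For each $N$, the measure $\sum_{|j|\le R}\delta_{\sigma^j(y)}$ is $N$-invariant when $R$ is large, and it gives $W$ mass $1$. Therefore $C(X)\rtimes_\sigma\mathbb Z$ is not matricially semiprojective.

\begin{remark} Theorem \ref{main} does not extend to spaces of positive dimension, or to two commuting maps. The identity map of the circle and the trivial action of $\mathbb Z^2$ on a point both give $C(\mathbb T^2)$. In both cases all counting measures are invariant, but $C(\mathbb T^2)$ is not matricially semiprojective \cite{Voiculescu}.
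\end{remark}

\section{Operator norm stable groups}

\begin{theorem}\label{lamplighter} 1) Every finitely generated group of the form $M\rtimes\mathbb Z$, where $M$ is a torsion abelian group, is operator norm stable.

2) Let $A$ be a finitely generated amenable group. Then $A\wr\mathbb Z$ is operator norm stable if and only if $A$ is finite and abelian.
\end{theorem}
\begin{proof} 1) The group $M$ is a finitely generated $\mathbb Z[t,t^{-1}]$-module, so it has finite exponent $m$. Since $(\mathbb Z/m)[t,t^{-1}]$ is Noetherian, $M$ is a finitely presented module over this ring, say with $k$ generators. Its dual group $\widehat M$ is then the subset of $((\mathbb Z/m)^k)^{\mathbb Z}$ defined by finitely many linear equations and their translates. This is a shift of finite type, and $C^*(M\rtimes\mathbb Z)\cong C(\widehat M)\rtimes\mathbb Z$. Corollary \ref{SFT} applies.

2) If $A$ is finite and abelian, we use 1). If $A$ is not abelian, then $A\wr\mathbb Z$ is not residually finite \cite{Gruenberg}, whereas finitely generated amenable operator norm stable groups are residually finite \cite{ESS}. If $A$ is infinite and abelian, then $\mathbb Z\wr\mathbb Z$ is a retract of $A\wr\mathbb Z$. Since $H_2(\mathbb Z\wr\mathbb Z)$ is free abelian of infinite rank, $H^2(A\wr\mathbb Z,\mathbb Q)\neq0$. By \cite{Dadarlat}, an amenable group with non-zero rational cohomology in a positive even degree is not operator norm stable.
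\end{proof}

We will use the following standard reformulation. A group $G$ with two fixed generators is operator norm stable if and only if for each $\varepsilon>0$ there are $\delta>0$ and a finite set $\mathcal R$ of relations of $G$ with this property: every pair of unitary matrices satisfying $\mathcal R$ within $\delta$ is within $\varepsilon$ of a pair defining a representation of $G$. We then say that $\mathcal R$ is {\it $\varepsilon$-sufficient} for $G$.

\begin{theorem}\label{continuum} There are continuum many pairwise non-isomorphic two-generated groups which are residually finite, amenable and operator norm stable.
\end{theorem}
\begin{proof} Let
$$\Lambda=(\mathbb Z/2)\wr\mathbb Z=\langle a,t\;|\;a^2,\ [a,t^iat^{-i}]\ (i\ge1)\rangle.$$
For a prime $m\ge11$ put $s=\lfloor m/4\rfloor$. Let $F_m$ be the group of permutations of $\mathbb Z/m$ generated by
$$a_m=(0,s)(2s,3s),\qquad t_m:x\mapsto x+1.$$
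The supports of $a_m$ and $t_m^{3s}a_mt_m^{-3s}$ have exactly one common point, so their commutator is a $3$-cycle on $\{2s,3s,4s\}$. Its conjugates under the powers of $t_m^s$ generate the alternating group. Hence $F_m=\mathrm{Alt}(m)$.

For $1\le i<s$, the supports of $a_m$ and $t_m^ia_mt_m^{-i}$ are disjoint. Therefore
\begin{equation}\label{relations}\text{each relation of $\Lambda$ holds in $F_m$ for all sufficiently large $m$.}\end{equation}

For a set $P$ of primes $\ge11$, let $G_P$ be the subgroup of $\Lambda\times\prod_{m\in P}F_m$ generated by $(a,(a_m))$ and $(t,(t_m))$. It is residually finite.

Suppose first that $P$ is finite. The group $\Lambda$ is solvable, and the $F_m$ are pairwise non-isomorphic non-abelian simple groups. By Goursat's lemma, $G_P$ is the whole product. Then $C^*(G_P)$ is a finite direct sum of matrix algebras over $C^*(\Lambda)$. Since matrix units lift, Theorem \ref{lamplighter} shows that $G_P$ is operator norm stable.

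For arbitrary $P$, the kernel of $G_P\to\Lambda$ is contained in $\bigoplus_{m\in P}F_m$ by (\ref{relations}). It is equal to this direct sum. Indeed, for $m\in P$ the kernel contains an element $g$ with non-trivial $m$-th coordinate. Since $G_P$ maps onto each finite subproduct, suitable commutators with $g$ are non-trivial elements of $F_m$, and their conjugates generate $F_m$. It follows that $G_P$ is amenable. Since $\Lambda$ has no non-trivial finite normal subgroups, the finite minimal normal subgroups of $G_P$ are exactly the $F_m$, $m\in P$. So the groups $G_P$ are pairwise non-isomorphic.

We now choose primes $11=p_1<p_2<\ldots$ inductively. Given $p_1,\ldots,p_j$, choose for each $Q\subset\{p_1,\ldots,p_j\}$ a $\frac1j$-sufficient set $\mathcal R_{Q,j}$ for $G_Q$. These finitely many words are relations of $\Lambda$. By (\ref{relations}), we can choose $p_{j+1}>p_j$ so that they all hold in $F_m$ for every prime $m\ge p_{j+1}$.

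Let $P$ be any subset of $\{p_1,p_2,\ldots\}$, and put $Q=P\cap\{p_1,\ldots,p_j\}$. Then $\mathcal R_{Q,j}$ consists of relations of $G_P$. Since $G_Q$ is a quotient of $G_P$, every representation of $G_Q$ is a representation of $G_P$. Thus $\mathcal R_{Q,j}$ is $\frac1j$-sufficient for $G_P$. This holds for all $j$, so $G_P$ is operator norm stable.
\end{proof}

Only countably many finitely generated groups are recursively presented, so we obtain

\begin{corollary} There is a two-generated, residually finite, amenable, operator norm stable group which is not recursively presented. In particular, its word problem is unsolvable.
\end{corollary}

\end{document}
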